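\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\par\noindent\textit{#1.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{Semiclassical kernel, number variance and large gaps of Random Matrix
Ensembles with logarithmic soft-confinement potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Muttalib proposed, on numerical and semiclassical grounds, a two-level
kernel for the $U(N)$ invariant ``$\lambda$-ensembles'' with potential
$V(x)\sim[\ln|x|]^{1+\lambda}/\gamma$, and concluded that these ensembles are
critical for every $\lambda>0$. We study the $N\to\infty$ limit rigorously and
prove that: i) in a general class of slowly growing potentials, the kernel is
asymptotically semiclassical, ghost peak included, if and only if
$d^2V/d(\ln x)^2\to\infty$, which for the $\lambda$-ensembles means $\lambda>1$;
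ii) for $\lambda>1$ the error is smaller than every power of $1/\ln|x|$;
iii) the number variance then grows as $L^{1/\lambda}$, so that the level
compressibility vanishes; and iv) the probability of a gap of $L$ mean spacings
decays as $\exp[-cL^{2-1/\lambda}]$. The leading constants are explicit. The
ensembles with $\lambda>1$ thus form a class lying strictly between
Wigner--Dyson and critical statistics.
\end{abstract}

\maketitle

\section{Introduction}

Random matrix theory is useful in so many fields because its eigenvalue
correlations depend very little on the probability measure. For unitary
invariant ensembles with strong confinement, the unfolded levels obey
Wigner--Dyson (WD) statistics \cite{Mehta}. The kernel is the sine kernel, the
number variance of an interval containing $L$ levels on average grows as
$\ln L$, and the probability that the interval is empty decays as $e^{-cL^2}$.

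Soft confinement changes this picture. For $V(x)\sim\ln^2|x|$ there are models
solvable by $q$-polynomials \cite{MCIN,MCI,Forrester}. They have a ``ghost''
correlation between $x$ and $-x$ \cite{CK}, a linear number variance \cite{KM},
and an exponential tail of the spacing distribution \cite{Nishigaki}. These
last two features are the signatures of critical statistics at the Anderson
transition. For $V(x)=|x|^\alpha$ with $\alpha<1$, WD statistics fail near the
origin \cite{CWK}. There the limiting kernel is known through a Riemann--Hilbert
problem \cite{KMcL}, and the probability of a large symmetric gap was found in
Ref.~\onlinecite{CKM}.

Choi and Muttalib \cite{CM09,CM} introduced the $\lambda$-ensembles,
$V(x)\sim[\ln|x|]^{1+\lambda}/\gamma$, whose orthogonal polynomials are not
known explicitly unless $\lambda=1$. Starting from the mean-field density and
the semiclassical approximation \cite{Kravtsov}, they proposed a kernel with a
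normal ($\sinh$) part and an anomalous ($\cosh$) part, and fitted it to
numerical data. They concluded that the number variance is linear for all
$\lambda$. They also expected the decay $\exp[-s^{1/\lambda}]$ of the kernel to
reappear in the spacing distribution. To our knowledge, none of these statements
has been settled rigorously in the literature for $\lambda\ne1$.

Here we determine exactly when the semiclassical kernel is asymptotically
correct, and derive its consequences. For $\lambda>1$ it holds to all orders,
with no fitting parameter. The resulting statistics, however, are not critical.
For an interval with a fixed positive left end and mean occupation $L\to\infty$,
the number variance $\Sigma$ and the gap probability $E$ satisfy
\begin{align}
\Sigma(L)&=\frac1{2\pi^2}\left[\Big(\frac{4\gamma L}{1+\lambda}\Big)^{1/\lambda}
+\Big(1-\frac1\lambda\Big)\ln L\right]+O(1),\label{varL}\\
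\ln E(L)&\sim-\frac{\pi^2\lambda^2}{2\lambda-1}
\Big(\frac{1+\lambda}{4\gamma}\Big)^{1/\lambda}L^{2-1/\lambda}.\label{gapL}
\end{align}

The proof needs no asymptotics of individual polynomials. We show that the exact
kernel is a spectral projection of the semiclassical one, and control the
difference by a Hankel operator. Several ingredients are borrowed. The
description of a space of entire functions as an intersection of two Hardy
spaces goes back to Levinson and McKean \cite{LM}. The link between Hankel
operators and the angle between such spaces is classical \cite{Peller}.
Non-analytic extensions of a phase were used for orthogonal polynomials by
McLaughlin and Miller \cite{MM}, and deforming the potential is a standard way
to treat linear statistics \cite{Johansson}. The threshold $\ln^2|x|$ also
occurs in the theory of Fock spaces \cite{BL}.

Section II sets up the method and Sec.~III describes the potentials. Section IV
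contains the results and their proofs, and Sec.~V discusses them.

\section{Orthogonal polynomials and projections}

The eigenvalues $x_i$ of an $N\times N$ Hermitian matrix $X$ with law
proportional to $e^{-\mathrm{tr}V(X)}dX$ form a determinantal process with
kernel
\begin{equation}
K_N(x,y)=e^{-[V(x)+V(y)]/2}\sum_{n=0}^{N-1}p_n(x)p_n(y),
\end{equation}
where the $p_n$ are orthonormal for $e^{-V}$. A superscript will indicate the
potential when necessary. Besides the Christoffel--Darboux formula we use
\begin{align}
K_N(x,x)&=\max_{\deg p<N}\frac{|p(x)|^2e^{-V(x)}}{\int|p|^2e^{-V}},
\label{extremal}\\
-\ln\big\langle e^{-\sum_ih(x_i)}\big\rangle_V
&=\int_0^1d\alpha\int h(x)K_N^{V+\alpha h}(x,x)\,dx .\label{deform}
\end{align}
The second identity holds for bounded $h$, by differentiating the partition
function in $\alpha$.

Suppose that $V$ is locally H\"older continuous, that $V(0)=0$, and that
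$V/\ln|x|\to\infty$ and $V=O(|x|^{1/2})$ at infinity. By Krein's criterion the
moment problem is indeterminate, so $K_N$ converges locally uniformly to a
continuous kernel $K$ \cite{Akhiezer}. It is the kernel of the orthogonal
projection of $L^2(\mathbb R)$ onto the closure of
$\{pe^{-V/2}:p\text{ a polynomial}\}$. Since $K-K_N\ge0$, the convergence holds
in trace norm on bounded intervals, and the counting statistics converge too.
The density is $\rho(x)=K(x,x)$. The number $n(I)$ of levels in a bounded
interval $I$ has mean and variance
\begin{equation}\label{vardef}
L=\int_I\rho(x)\,dx,\qquad
\Sigma=\int_Idx\int_{\mathbb R\setminus I}dy\,K(x,y)^2 .
\end{equation}

For $\mathrm{Im}\,z>0$ and real $x$ define
\begin{equation}\label{phase}
\Omega(z)=\frac1{2\pi i}\int\frac{z\,V(y)\,dy}{y(y-z)},\qquad
\varphi(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{x\,V(y)\,dy}{y(y-x)} .
\end{equation}
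Then $2\,\mathrm{Re}\,\Omega$ is the Poisson integral of $V$, and $\Omega$ has
boundary values $V/2-i\varphi$. The mean-field density is $\varphi'/\pi$, and
the \emph{semiclassical kernel} is
\begin{equation}
S(x,y)=\frac{\sin[\varphi(x)-\varphi(y)]}{\pi(x-y)} .
\end{equation}

Let $\Pi_\pm$ be the projections onto the Hardy spaces $H^2_\pm$ of the upper
and lower half-planes. Their kernels are
$\frac12\delta(x-y)\pm\mathrm{p.v.}\,[2\pi i(y-x)]^{-1}$. Hence
\begin{equation}\label{SR}
S=1-R_1-R_2,\qquad R_1=e^{-i\varphi}\Pi_-e^{i\varphi},\qquad
R_2=e^{i\varphi}\Pi_+e^{-i\varphi}.
\end{equation}
Both $R_1$ and $R_2$ are orthogonal projections. The eigenspace of $S$ for the
eigenvalue $1$ is therefore
\begin{equation}
\mathcal M=\ker R_1\cap\ker R_2
=\{g:\ e^{i\varphi}g\in H^2_+,\ e^{-i\varphi}g\in H^2_-\}.
\end{equation}

\section{The $\lambda$-ensembles and their generalization}

From now on $|x|=e^t$ and $|y|=e^s$. For any kernel $A$ we write
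$\hat A(x,y)=\sqrt{|xy|}\,A(x,y)$, which is its kernel in these logarithmic
variables. Let $V$ be even and continuous with $V(0)=0$, and put
\begin{equation}
Q(t)=V(e^t),\qquad \kappa(t)=Q''(t).
\end{equation}
We call $V$ \emph{admissible} if $Q\in C^3(\mathbb R)$ and
\begin{itemize}
\item[(a)] $Q',Q'',Q'''=O(e^{\delta t})$ as $t\to-\infty$, for some $\delta>0$;
\item[(b)] $\kappa>0$ on some half-line $[t_0,\infty)$, and $Q'\to\infty$ and
$\kappa'=o(\kappa)$ as $t\to+\infty$.
\end{itemize}
The $\lambda$-ensembles of Ref.~\onlinecite{CM} are admissible, with $t_0$
arbitrary:
\begin{equation}\label{lam}
V(x)=\frac1\gamma\,|\sinh^{-1}x|^{1+\lambda},\qquad
\kappa(t)\sim\frac{\lambda(1+\lambda)}\gamma\,t^{\lambda-1}
\qquad(\lambda,\gamma>0).
\end{equation}
So are potentials equal to $\ln^2|x|\,\ln\ln|x|$ or $\exp\sqrt{\ln|x|}$ for
large $|x|$ and smooth elsewhere.

Admissibility gives $\kappa(t+\xi)/\kappa(t)\to1$ as $t\to\infty$, locally
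uniformly in $\xi$, and
\begin{equation}\label{slow}
|\kappa(s)|+|\kappa'(s)|\le C\kappa(t)\,e^{|s-t|/4}
\qquad(t\ge t_0,\ s\in\mathbb R).
\end{equation}
In particular the assumptions of Sec.~II hold. The phase $\varphi$ is odd, and
Eq.~(\ref{phase}) becomes
\begin{equation}\label{theta}
\theta(t)\equiv\varphi(e^t)
=\frac1{2\pi}\int_0^\infty\frac{Q(t+\xi)-Q(t-\xi)}{\sinh\xi}\,d\xi,
\qquad \nu\equiv\theta'.
\end{equation}
We may differentiate twice under the integral. By (a), $\theta$, $\nu$ and
$\nu'$ tend to $0$ as $t\to-\infty$. By Eq.~(\ref{slow}), dominated convergence
and $\int_0^\infty\xi\,d\xi/\sinh\xi=\pi^2/4$,
\begin{equation}\label{nu}
\theta=\frac\pi4Q'+O(\kappa),\qquad \nu\sim\frac\pi4\kappa,\qquad
\nu'=o(\kappa)\qquad(t\to+\infty).
\end{equation}
For the potential (\ref{lam}), $Q-(t+\ln2)^{1+\lambda}/\gamma$ is exponentially
small at $+\infty$, together with all its derivatives. Taylor's formula in
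Eq.~(\ref{theta}) then gives, for every $k\geq0$,
\begin{equation}\label{thetalam}
\theta(t)=\frac{\pi(1+\lambda)}{4\gamma}(t+\ln2)^\lambda+O(t^{\lambda-2}),
\qquad \theta^{(k)}(t)=O(t^{\lambda-k}).
\end{equation}
In this case all the $\theta^{(k)}$ tend to $0$ at $-\infty$.

The link between $K$ and $S$ is the following. We allow a perturbation $h$
because it is needed for the gap probability.

\begin{lemma}\label{space}
Let $V$ be admissible with $\kappa\to\infty$, and let
$h\in C_c^\infty(0,\infty)$ be real. For the potential $V+h$, the operator $K$
is the orthogonal projection onto $\mathcal M$.
\end{lemma}

\pf{Proof}
Adding $h$ changes $\Omega$ by a bounded analytic function. It therefore
multiplies both $\mathcal M$ and the range of $K$ by $e^{-h/2}$, and we may take
$h=0$. For a polynomial $p$, the function $pe^{-\Omega}$ is in the Smirnov class
and has square integrable boundary values, so it lies in $H^2_+$. Together with
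the complex conjugate statement, this gives $pe^{-V/2}\in\mathcal M$.

Conversely, let $g\in\mathcal M$ and $F=e^{V/2}g$. Then $F$ extends to the upper
half-plane as $e^{\Omega}$ times an $H^2_+$ function, and similarly to the lower
half-plane. Since $e^\Omega$ is bounded on bounded sets, Morera's theorem shows
that $F$ is entire.

At $|z|=e^t$, the Poisson integral of $V$ is an average of $Q(t+\xi)$ against an
even probability density. This density is at most $Ce^{-|\xi|}$ for $|\xi|\ge1$,
uniformly in $\arg z$. By Eq.~(\ref{slow}) the average is at most
$Q(t)+C\kappa(t)$. The pointwise bound for $H^2$ functions now gives
$|F(z)|^2\le Ce^{Q(t)+C\kappa(t)}/|\mathrm{Im}\,z|$. By Cauchy's formula, the
Taylor coefficients of $F$ obey
\[
|F_k|\,e^{kt}\le Ce^{[Q(t)+C\kappa(t)-t]/2}\qquad(t\ge t_0).
\]
Fix $0<\delta<1$ and apply this at $t-\delta$. For large $t$,
\[
\Big(\sum_k|F_k|e^{k(t-2\delta)}\Big)^2e^{t-Q(t)}
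\le C_\delta\,e^{-\delta Q'(t)+C\kappa(t)} .
\]
The right side is integrable at $+\infty$, because $\kappa=o(Q')$ by
l'H\^opital's rule and $Q'/t\to\infty$. Thus the Taylor series of
$F(e^{-2\delta}x)$ converges in $L^2(e^{-V}dx)$.

Finally, $V(x')\ge V(x)-C$ whenever $|x'|\ge|x|$, so the functions
$F(e^{-2\delta}x)$ are bounded in $L^2(e^{-V}dx)$. As $\delta\to0$ they converge
to $F$ pointwise, hence weakly. So $F$ is in the closure of the polynomials.
\epf

\section{Results}

\subsection{Identification of the two-level kernel}

In logarithmic variables the semiclassical kernel has a normal and an anomalous
part:
\begin{equation}\label{Shat}
\hat S=\frac{\sin[\theta(t)-\theta(s)]}{2\pi\sinh\frac{t-s}2}\quad(xy>0),
\qquad
\hat S=\frac{\sin[\theta(t)+\theta(s)]}{2\pi\cosh\frac{t-s}2}\quad(xy<0).
\end{equation}
The normal part has height $\nu/\pi$, while the anomalous part is bounded. To
resolve the ghost peak, the absolute error must therefore tend to zero.

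\begin{theorem}\label{main}
Let $V$ be admissible. Then
\begin{equation}\label{KS}
\lim_{|x|\to\infty}\ \sup_{y\ne0}|\hat K(x,y)-\hat S(x,y)|=0
\end{equation}
if and only if $\kappa(t)\to\infty$. For the $\lambda$-ensembles with
$\lambda>1$ and any $\gamma>0$, and for every $m$,
\begin{equation}\label{allorders}
K(x,y)=\frac{\sin[\varphi(x)-\varphi(y)]}{\pi(x-y)}
+O\!\left(\frac{[\min(t,s)]^{-m}}{|x|+|y|}\right)
\end{equation}
uniformly as $\min(t,s)\to\infty$.
\end{theorem}

Necessity is proved in Sec.~IV\,C. The rest is based on two lemmas about the
Hankel operator
\begin{equation}
\mathcal H=\Pi_-e^{2i\varphi}\Pi_+,\qquad
R_1R_2=e^{-i\varphi}\mathcal H\,e^{-i\varphi}.
\end{equation}
We write the upper half-plane as a strip, $z=e^{r+i\omega}$ with
$0\le\omega\le\pi$, and put $\bar\partial=(\partial_r+i\partial_\omega)/2$. For
a $C^1$ function $\Psi$ on the closed strip and $j\in\mathbb Z$, let
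\begin{equation}
\varepsilon_j=\int_0^\pi\sup_{j\le r\le j+1}|\bar\partial\Psi(r,\omega)|\,
\frac{d\omega}{\sin\omega},\qquad
\varepsilon(t)=\sum_j\varepsilon_j\,e^{-|t-j|/2}.
\end{equation}

\begin{lemma}\label{hankel}
Suppose that $\Psi$ and the sequence $\varepsilon_j$ are bounded. Let $\psi$ be
the boundary function of $\Psi$ on the real axis, and $A=\Pi_-\psi\Pi_+$. Then,
with an absolute constant $C$,
\begin{equation}\label{Hbound}
|\hat A(x,y)|\le C\sum_j\varepsilon_j\,e^{-|t-j|/2}e^{-|s-j|/2},\qquad
\|A\|\le C\sup_j\varepsilon_j .
\end{equation}
If $\varepsilon_j\to0$ as $j\to\pm\infty$, then $A$ is compact.
\end{lemma}

\pf{Proof}
Rational functions are dense in $H^2_\pm$. For rational $f\in H^2_+$ and
$g\in H^2_-$, Stokes' theorem gives
\[
\int\psi f\bar g\,dx=2i\iint_{\mathrm{Im}\,z>0}
\frac{\partial\Psi}{\partial\bar z}\,f(z)\,\overline{g(\bar z)}\,d^2z .
\]
Insert the Cauchy integrals for $f(z)$ and $\overline{g(\bar z)}$, which also
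implement the projections $\Pi_\pm$. This identifies the kernel as
\[
A(x,y)=\frac1{2\pi^2i}\iint_{\mathrm{Im}\,z>0}
\frac{\partial\Psi}{\partial\bar z}\,\frac{d^2z}{(x-z)(y-z)},
\]
the interchange of integrals being justified by the bound that follows. In the
strip variables,
\[
|\hat A(x,y)|\le\frac1{2\pi^2}\iint|\bar\partial\Psi|\,k_xk_y\,dr\,d\omega,
\qquad
k_x^2=\frac{|xz|}{|x-z|^2}
=\frac1{2[\cosh(r-t)-\mathrm{sgn}(x)\cos\omega]} .
\]
We have $\int_j^{j+1}k_x^2\,dr\le Ce^{-|t-j|}/\sin\omega$. The Cauchy--Schwarz
inequality in $r$ gives the first bound in Eq.~(\ref{Hbound}), and the Schur
test gives the second. Finitely many cells $[j,j+1]$ contribute a
Hilbert--Schmidt operator. The norm bound, applied to the remaining cells,
proves compactness.
\epf

\begin{lemma}\label{compare}
In the setting of Lemma \ref{space}, let $\Psi$ be an extension of
$e^{2i\varphi}$ as in Lemma \ref{hankel}, and suppose $\|\mathcal H\|\le c<1$.
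Then
\begin{equation}\label{err}
|\hat K(x,y)-\hat S(x,y)|\le C\varepsilon(t),\qquad
\int|\hat K(x,y)-\hat S(x,y)|^2\frac{dy}{|y|}\le C\varepsilon(t)^2,
\end{equation}
where $C$ depends only on $c$ and on a bound for $\sup_j\varepsilon_j$.
\end{lemma}

\pf{Proof}
Let $T=R_1+R_2=1-S$ and $B=R_1R_2+R_2R_1=S^2-S$. We have $T=UU^*$, where
$U(g_1,g_2)=g_1+g_2$ on $\mathrm{ran}\,R_1\oplus\mathrm{ran}\,R_2$, and
$U^*U\ge1-c$. By Lemma \ref{space}, $K$ projects onto $\ker T$. Hence $T$ has an
inverse $T^{-1}$ on the range of $1-K$, of norm at most $(1-c)^{-1}$. We extend
it by zero.

From $TS=-B$ we obtain $(1-K)S=-T^{-1}B$. Since $SKS=K$, it follows that
$S^2-K=BT^{-2}B$. This gives the exact identity
\begin{equation}\label{identity}
K=S+B-BT^{-2}B .
\end{equation}
By Eq.~(\ref{Hbound}), the function $\hat B(x,\cdot)$ has supremum and $L^2$
norm at most $C\varepsilon(t)$. The last term of Eq.~(\ref{identity}) therefore
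has kernel at most $C\varepsilon(t)\varepsilon(s)$, and its rows have $L^2$ norm
at most $C\varepsilon(t)$. This proves Eq.~(\ref{err}) almost everywhere.
Continuity and Fatou's lemma extend it to all $x,y\ne0$.
\epf

\pf{Proof of Eq.~(\ref{KS}) when $\kappa\to\infty$}
Put $\theta_\pm(r)=\varphi(\pm e^r)$ and $\nu_\pm=\pm\theta_\pm'$. For even $V$
both $\nu_\pm$ equal $\nu$, but in Sec.~IV\,E they will differ. Choose a smooth
$\beta(\omega)\in[0,1]$ equal to $1$ for $\omega\le\pi/3$ and to $0$ for
$\omega\ge2\pi/3$. Set
\begin{equation}\label{Psi}
\Psi=\beta\Psi_++(1-\beta)\Psi_-,\qquad
\Psi_+=e^{2i\theta_+-2\omega\nu_+},\qquad
\Psi_-=e^{2i\theta_--2(\pi-\omega)\nu_-}.
\end{equation}
This is a bounded extension of $e^{2i\varphi}$, and
\begin{equation}\label{dbar}
\bar\partial\Psi=\tfrac i2\beta'(\Psi_+-\Psi_-)-\beta\,\omega\,\nu_+'\Psi_+
-(1-\beta)(\pi-\omega)\,\nu_-'\Psi_- .
\end{equation}
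Every $\varepsilon_j$ is finite, and $\varepsilon_j\to0$ as $j\to-\infty$. If
$\nu_\pm>0$ on $[j,j+1]$, then, with extrema taken over that cell,
\begin{equation}\label{eps}
\varepsilon_j\le C\sum_\pm\left(\frac{\max|\nu_\pm'|}{\min\nu_\pm}
+e^{-2\min\nu_\pm}\right).
\end{equation}
By Eq.~(\ref{nu}), $\varepsilon_j\to0$ as $j\to+\infty$ too. So $\mathcal H$ is
compact and $\varepsilon(t)\to0$.

It remains to show $\|\mathcal H\|<1$, for which we use Coburn's argument
\cite{Peller}. If $\|R_1R_2\|=1$, compactness yields a nonzero
$g\in\mathrm{ran}\,R_1\cap\mathrm{ran}\,R_2$. Let $g_0=e^{-V/2}\in\mathcal M$.
Then
\[
gg_0=(e^{-i\varphi}g)(e^{i\varphi}g_0)\in H^1_+,\qquad
gg_0=(e^{i\varphi}g)(e^{-i\varphi}g_0)\in H^1_- .
\]
Thus $gg_0=0$, a contradiction. Lemma \ref{compare} now gives Eq.~(\ref{KS}).
\epf

\pf{Proof of Eq.~(\ref{allorders})}
For $k\ge1$ replace $\Psi_\pm$ in Eq.~(\ref{Psi}) by
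\[
\Psi_+=\exp\Big[2i\sum_{l=0}^k\theta^{(l)}(r)\frac{(i\omega)^l}{l!}\Big],\qquad
\Psi_-(r,\omega)=\overline{\Psi_+(r,\pi-\omega)} .
\]
Then $\bar\partial\Psi_+=i\theta^{(k+1)}(i\omega)^k\Psi_+/k!$. By
Eq.~(\ref{thetalam}), $|\Psi_+|\le e^{-\omega\nu}$ for large $r$, and
$\varepsilon_j=O(j^{\lambda-k-1})$ as $j\to+\infty$. Hence
\begin{equation}\label{fast}
\text{Eq.~(\ref{err}) holds with }\varepsilon(t)=O(t^{-m})\text{ for every }m .
\end{equation}
This proves Eq.~(\ref{allorders}) for $|t-s|\le2$.

To reach distant points, let $x,y>0$ and define
\[
G(t,s)=\frac\pi2\big[(x-y)K(x,y)+(x+y)K(x,-y)\big].
\]
By symmetry, $\pi(x\mp y)K(x,\pm y)=G(t,s)\mp G(s,t)$. In the
Christoffel--Darboux formula one of $p_N,p_{N-1}$ is odd and the other even. So
$G$ has rank at most one for finite $N$, and hence in the limit:
$G(t,s)=G_1(t)G_2(s)$. By Eq.~(\ref{fast}),
\begin{equation}\label{rank}
G_1(t)G_2(s)=\sin\theta(t)\cos\theta(s)+O(t^{-m-1})\qquad(|t-s|\le2).
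\end{equation}
For large $j$ choose $t_j,s_j\in[j,j+1]$ with
$\sin\theta(t_j)=\cos\theta(s_j)=1$. Equation (\ref{rank}) gives
$G_1(t_{j+1})/G_1(t_j)=1+O(j^{-m-1})$. Thus $G_1(t_j)$ has a nonzero limit,
which we normalize to $1$. Then $G_1(t_j)$ and $G_2(s_j)$ are both
$1+O(j^{-m})$. A second use of Eq.~(\ref{rank}) gives
\[
G_1(t)=\sin\theta(t)+O(t^{-m}),\qquad G_2(s)=\cos\theta(s)+O(s^{-m}).
\]
For $|t-s|\ge2$, $|x-y|$ is comparable to $x+y$, and Eq.~(\ref{allorders})
follows.
\epf

\subsection{Eigenvalue density and ghost correlation peak}

Let $\kappa\to\infty$. On the diagonal, Theorem \ref{main} gives
\begin{equation}\label{density}
\rho(x)=\frac{\nu(t)+O(\varepsilon(t))}{\pi|x|}\sim\frac{\kappa(\ln|x|)}{4|x|}.
\end{equation}
For $\lambda>1$ this proves the law $\rho\propto[\ln x]^{\lambda-1}/x$ of
Refs.~\onlinecite{CM,Kravtsov}, with constant $\lambda(1+\lambda)/4\gamma$.

Unfold by $u=\theta(t)/\pi$, and let $t(u)$ be the inverse function. For two
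large levels of the same sign, Eq.~(\ref{Shat}) becomes
\begin{equation}\label{unfolded}
\frac{\sqrt{t'(u)t'(v)}}{2\pi}\,
\frac{\sin\pi(u-v)}{\sinh\frac12[t(u)-t(v)]} .
\end{equation}
For the $\lambda$-ensembles $t(u)\sim[4\gamma u/(1+\lambda)]^{1/\lambda}$.
Equation (\ref{allorders}) thus confirms the stretched exponential envelope
proposed in Ref.~\onlinecite{CM}, and fixes the constant that was fitted there.
The prefactor in that work is the divided difference of $t$, which agrees
asymptotically with $\sqrt{t'(u)t'(v)}$ when $u/v\to1$. Since $t'\to0$, the
unfolded kernel tends to the sine kernel for bounded $u-v$.

The weight of the ghost peak follows from
\begin{equation}\label{ghostint}
\int\frac{\sin^2[\theta(t)+\theta(s)]}{4\pi^2\cosh^2\frac{t-s}2}\,ds
=\frac1{2\pi^2}
-\int\frac{\cos[2\theta(t)+2\theta(s)]}{8\pi^2\cosh^2\frac{t-s}2}\,ds
=\frac1{2\pi^2}+o(1).
\end{equation}
Here we integrated by parts on a large fixed interval of $s-t$ and used
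Eq.~(\ref{nu}). For the $\lambda$-ensembles, each integration by parts on
$|s-t|\le t/2$ gains a factor $O(t^{1-\lambda})$, so the error is $O(t^{-m})$
for every $m$. By the second bound in Eq.~(\ref{err}), the deficiency of the sum
rule at $x>0$ is
\begin{equation}\label{chi}
\chi(x)\equiv\frac1{\rho(x)}\int_{-\infty}^0K(x,y)^2dy
\sim\frac2{\pi^2\kappa(\ln x)} .
\end{equation}
The ghost peak is present at all large $x$, but its weight tends to zero.

\subsection{Range of the universality}

We now complete the proof of Theorem \ref{main}. The obstruction to
Eq.~(\ref{KS}) is that $K$ is a positive operator, while $S$ need not be.

\pf{Proof of necessity}
Suppose that Eq.~(\ref{KS}) holds and that $\kappa$ does not tend to infinity.
By continuity, either $\kappa\to0$, or $\kappa(t_j)\to\kappa_*\in(0,\infty)$
along some sequence $t_j\to\infty$.

In the first case Eq.~(\ref{nu}) gives $\theta\to\infty$ and $\nu\to0$. Along
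points where $\sin2\theta(t)=1$, we get $\hat K(x,x)\to0$ and
$\hat K(x,-x)\to1/2\pi$. This contradicts the Cauchy--Schwarz inequality
$|K(x,-x)|\le K(x,x)$.

In the second case put $\nu_*=\pi\kappa_*/4$. After bounded shifts of the $t_j$
we may assume $\theta(t_j)\in2\pi\mathbb Z$. The restriction of $K$ to even
functions has the positive semidefinite kernel
$\hat K(e^t,e^s)+\hat K(e^t,-e^s)$. Translated by $t_j$, it converges locally
uniformly to
\[
\frac{\sin\nu_*(t-s)}{2\pi\sinh\frac{t-s}2}
+\frac{\sin\nu_*(t+s)}{2\pi\cosh\frac{t-s}2}.
\]
Test this kernel on $g(t)=\cos(\nu_*t+\pi/4)$, $0\le t\le\Lambda$, for which
$2g(t)g(s)=\cos\nu_*(t-s)-\sin\nu_*(t+s)$. The terms that oscillate in $t+s$
contribute $O(1)$. The quadratic form is therefore
\[
\frac\Lambda4\int_{-\infty}^\infty
\left[\frac{\sin2\nu_*\xi}{2\pi\sinh(\xi/2)}
-\frac1{2\pi\cosh(\xi/2)}\right]d\xi+O(1)
=\frac\Lambda4\,[\tanh(2\pi\nu_*)-1]+O(1).
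\]
This is negative for large $\Lambda$, a contradiction.
\epf

At $\lambda=1$ this defect is exponentially small in $1/\gamma$. That agrees
with the known accuracy of the $\sinh$ kernel as an approximation to the exact
theta-function kernel for small $\gamma$ \cite{MCIN,MCI}.

\subsection{Number variance}

In the rest of Sec.~IV, $V$ is admissible, $\kappa\to\infty$, and
\[
I=[x_1,x_2]=[e^a,e^b],\qquad a\ge t_0,\qquad \ell=b-a .
\]
Both ends of $I$ may move. We denote Euler's constant by $\gamma_E$.

\begin{theorem}\label{variance}
As $L\to\infty$,
\begin{equation}\label{var}
\Sigma=\frac1{\pi^2}\Big\{\ln\Big[2\pi\sqrt{\rho(x_1)\rho(x_2)}\,(x_2-x_1)\Big]
+\gamma_E+1\Big\}+o(1+\ell),
\end{equation}
and $[n(I)-L]/\sqrt\Sigma$ converges to a standard Gaussian. For the
$\lambda$-ensembles with $\lambda>1$ the error in Eq.~(\ref{var}) is $O(1)$, and
it is $o(1)$ if also $x_1\to\infty$.
\end{theorem}

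\pf{Proof}
By passing to subsequences we may assume that $a$ is bounded or that
$a\to\infty$. By Eq.~(\ref{density}), $b\to\infty$ and
$\nu(b)\min(1,\ell)\to\infty$. The same holds at $a$ if $a\to\infty$.

We first replace $K$ by $S$ in Eq.~(\ref{vardef}). Write
$K^2-S^2=(K-S)^2+2S(K-S)$. By Eqs.~(\ref{Shat}) and (\ref{err}), the error is at
most
\[
C\int_a^b\varepsilon(t)\Big[1+\ln_+\frac1{t-a}+\ln_+\frac1{b-t}\Big]dt
=o(1+\ell).
\]
By Eq.~(\ref{ghostint}), the region $y<0$ then contributes
$\ell/2\pi^2+o(1+\ell)$. For the $\lambda$-ensembles both errors come from terms
of order $t^{-m}$. They are thus $O(1)$, and $o(1)$ if $a\to\infty$.

In the region $y>x_2$, put $\xi=s-t$ and $t=b-\tau\min(\xi,\ell)$ with
$0\le\tau\le1$. The contribution is
\[
\Sigma_b=\frac1{2\pi^2}\int_0^1d\tau\int_0^\infty
[1-\cos\Phi_\tau(\xi)]\,w(\xi)\,d\xi,\qquad
w(\xi)=\frac{\min(\xi,\ell)}{4\sinh^2(\xi/2)},
\]
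where $\Phi_\tau=2[\theta(t+\xi)-\theta(t)]$. The function $w$ is decreasing and
at most $1/\xi$. Fix a large $\Lambda$ and let $\xi_0=\Lambda/\nu(b)$. By
Eq.~(\ref{nu}), on $[0,\Lambda]$ the derivative $\Phi_\tau'$ equals
$2\nu(b)[1+o(1)]$ and has total variation $o(\nu(b))$, uniformly in $\tau$.
Hence
\begin{align*}
\int_0^{\xi_0}(1-\cos\Phi_\tau)\,w\,d\xi
&=\int_0^{2\Lambda}\frac{1-\cos\xi}\xi\,d\xi+o(1)
=\ln2\Lambda+\gamma_E+O(\Lambda^{-1})+o(1),\\
\int_{\xi_0}^\infty w\,d\xi
&=\frac{\xi_0}{e^{\xi_0}-1}+\int_{\xi_0}^\ell\frac{d\xi}{e^\xi-1}
=1+\ln\frac{1-e^{-\ell}}{\xi_0}+o(1),\\
\Big|\int_{\xi_0}^\infty w\cos\Phi_\tau\,d\xi\Big|
&\le\frac{Cw(\xi_0)}{\nu(b)}+\int_\Lambda^\infty w\,d\xi\le\frac C\Lambda .
\end{align*}
The last line uses integration by parts on $[\xi_0,\Lambda]$. Letting
$\Lambda\to\infty$ gives
\[
\Sigma_b=\frac1{2\pi^2}\big\{\ln[2\nu(b)(1-e^{-\ell})]+\gamma_E+1\big\}+o(1).
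\]

If $a\to\infty$, the region $0<y<x_1$ gives the same expression with $\nu(a)$.
If $a$ is bounded it gives $O(1)$, and then $\ell\to\infty$ and
$\ln\rho(x_1)=O(1)$. We add the three regions and use Eq.~(\ref{density}) and
$e^\ell(1-e^{-\ell})^2=(x_2-x_1)^2/x_1x_2$. The result is Eq.~(\ref{var}).

In particular $\Sigma\to\infty$. For a determinantal process with Hermitian
kernel, this implies the Gaussian limit \cite{CLS}.
\epf

Equation (\ref{var}) is the Dyson--Mehta formula \cite{Mehta} with $L$ replaced
by $\sqrt{\rho(x_1)\rho(x_2)}\,(x_2-x_1)$. For the $\lambda$-ensembles with
$x_1$ fixed, it reads $2\pi^2\Sigma=b+(\lambda-1)\ln b+O(1)$. Moreover
$L=\theta(b)/\pi+O(1)$ by Eq.~(\ref{fast}), so that Eq.~(\ref{thetalam}) gives
\begin{equation}\label{bL}
b=\Big(\frac{4\gamma L}{1+\lambda}\Big)^{1/\lambda}+O(1).
\end{equation}
This proves Eq.~(\ref{varL}).

\subsection{Gap probability}

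The gap probability $E=\det(1-K)_{L^2(I)}$ is sensitive to eigenvalues very
close to $1$, so it cannot be found by substituting $S$ for $K$. We instead
deform the potential until the density on $I$ almost vanishes. This gives the
generating function of $n(I)$, of which $E$ is the case $\mu=\infty$.

\begin{theorem}\label{gap}
Let $\ell\to\infty$, $J=\int_a^b\kappa^2dt$ and
$f_\mu(t)=\min\{\mu,\pi^2\kappa(t)/2\}$. Uniformly in $0\le\mu\le\infty$,
\begin{equation}\label{gen}
-\ln\big\langle e^{-\mu n(I)}\big\rangle
=\int_a^b\Big(\frac{\kappa f_\mu}4-\frac{f_\mu^2}{4\pi^2}\Big)dt+o(J).
\end{equation}
In particular,
\begin{equation}\label{E}
\ln E\sim-\frac{\pi^2}{16}\int_a^b\kappa(t)^2\,dt .
\end{equation}
\end{theorem}

\pf{Proof}
We work along an arbitrary sequence of triples $(a,b,\mu)$ with $\ell\to\infty$.

\emph{Step 1: the deformation.}
Since $\kappa\to\infty$, both $\ell$ and $\int_a^b\kappa\,dt$ are $o(J)$. Since
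$\kappa'=o(\kappa)$, the end zones $[a,a+2\Lambda]$ and $[b-\Lambda,b]$
contribute $o(J)$ to $J$ for each fixed $\Lambda$. This remains true if
$\Lambda\to\infty$ slowly enough, which we assume.

Take a smooth cutoff $0\le\zeta\le1$ supported in $[a+\Lambda,b]$, equal to $1$
between the end zones, and with first three derivatives $O(1/\Lambda)$. Let
$\varrho$ be a smooth probability density supported in $[-1,1]$. Fix $0<\eta<1$
and define
\[
f=(1-\eta)\,\zeta\cdot(f_\mu*\varrho),\qquad h(e^t)=f(t),\qquad
h=0\text{ on }(-\infty,0].
\]
Because $|f_\mu'|\le\pi^2|\kappa'|/2$, we have, uniformly in $t\ge t_0$,
\begin{equation}\label{fprop}
0\le f\le\mu,\qquad f\le(1-\eta)f_\mu+o(\kappa),\qquad f',f'',f'''=o(\kappa).
\end{equation}
Between the end zones, $f=(1-\eta)f_\mu+o(\kappa)$.

\emph{Step 2: the deformed density.}
Let $W=V+\alpha h$ with $0\le\alpha\le1$. By Eq.~(\ref{phase}),
\begin{equation}\label{thetaW}
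\theta^W_\pm(t)=\pm\theta(t)\pm\frac\alpha{2\pi}\,
\mathrm{p.v.}\!\int\frac{f(t+\xi)}{e^\xi\mp1}\,d\xi .
\end{equation}
Differentiating and folding the integral onto $\xi>0$ gives
\begin{equation}\label{nuW}
\nu^W_\pm(t)=\nu(t)\mp\frac{\alpha f(t)}{2\pi}
+\frac\alpha{2\pi}\int_0^\infty\frac{f'(t+\xi)-f'(t-\xi)}{e^\xi\mp1}\,d\xi .
\end{equation}
By Eqs.~(\ref{slow}) and (\ref{fprop}), the last integral and its derivative are
$o(\kappa)$, uniformly in $t\ge t_0$. So for $t$ beyond a fixed large $j_0$, we
eventually have $\nu_\pm^W\ge\eta\kappa/2$ and
$|(\nu_\pm^W)'|\le|\nu'|+o(\kappa)$.

Let $\Psi^W$ be the extension (\ref{Psi}) for $W$, and apply Lemma \ref{hankel}
to $\Psi^W-\Psi^V$. By Eq.~(\ref{eps}), its coefficients $\varepsilon_j$ with
$j\ge j_0$ are eventually as small as we please, provided $j_0$ is large. On
$t\le j_0$, Eq.~(\ref{thetaW}) shows that $\theta_\pm^W-\theta_\pm^V$ and its
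first two derivatives are at most $Ce^{j_0}\int f(s)e^{-s}ds$, which tends to
$0$. By Eq.~(\ref{dbar}), the coefficients with $j<j_0$ therefore tend to $0$
uniformly. We conclude that $\|\mathcal H^W-\mathcal H^V\|\to0$, uniformly in
$\alpha$.

Since $\|\mathcal H^V\|<1$, Lemma \ref{compare} applies to all these $W$ with a
common constant. It gives, uniformly in $t\ge t_0$ and $\alpha$,
\begin{equation}\label{rhoW}
\hat K^W(e^t,e^t)=\frac{\nu(t)}\pi-\frac{\alpha f(t)}{2\pi^2}+o(\kappa)+O(1).
\end{equation}
Equation (\ref{deform}) passes to $N=\infty$ by monotone convergence. With
Eq.~(\ref{nu}) it yields
\begin{equation}\label{cost}
-\ln\big\langle e^{-\sum h(x_i)}\big\rangle_V
=\int_a^b\Big(\frac{\kappa f}4-\frac{f^2}{4\pi^2}\Big)dt+o(J).
\end{equation}
This differs from the integral in Eq.~(\ref{gen}) by at most $C\eta J+o(J)$.

\emph{Step 3: a bound valid for any deformation.}
The harmonic measure of $\mathbb C\setminus(-\infty,0]$ at $e^t$ has density
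$P(s-t)$ at the point $-e^s$, where $P(\xi)=1/[2\pi\cosh(\xi/2)]$. For a
polynomial $p$, subharmonicity and the evenness of $P$ give
\[
\ln\big[|p(e^t)|^2e^t\big]\le\int\ln\big[|p(-e^s)|^2e^s\big]P(s-t)\,ds .
\]
By Eq.~(\ref{slow}), $P*Q-Q\le C_0\kappa$ on $[t_0,\infty)$, with $C_0>0$
depending only on $V$. Jensen's inequality and $P\le1$ then give
\[
|p(e^t)|^2e^{t-Q(t)}\le e^{C_0\kappa(t)}\int_{-\infty}^0|p|^2e^{-V}dx .
\]
By Eq.~(\ref{extremal}), any potential $W\ge V$ that equals $V$ on the negative
axis satisfies, for every $N$,
\begin{equation}\label{remez}
\hat K_N^W(x,x)\le\exp\big[C_0\kappa(t)-W(x)+V(x)\big]
\qquad(x=e^t,\ t\ge t_0).
\end{equation}

\emph{Step 4: removing the remaining levels.}
Let $g=\min\{\mu-h,\,C_0\kappa(\ln x)\}$ on $I$ and $g=0$ elsewhere. For finite
$N$,
\[
\big\langle e^{-\mu n(I)}\big\rangle_V
=\big\langle e^{-\sum h}\big\rangle_V\,
\big\langle e^{-\sum g}\big\rangle_{V+h}\,
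\big\langle e^{-\sum(\mu1_I-h-g)}\big\rangle_{V+h+g}.
\]
The last two factors are at most $1$. We bound them from below uniformly in $N$.

By Jensen's inequality and $K_N(x,x)\le K(x,x)$, minus the logarithm of the
second factor is at most $\int_a^bg(e^t)\hat K^{V+h}(e^t,e^t)\,dt$. We use
Eq.~(\ref{rhoW}). The end zones contribute $o(J)$. Between them there are two
cases. Where $\mu\le\pi^2\kappa/2$, we have $g\le\eta\pi^2\kappa/2+o(\kappa)$
and $\hat K^{V+h}\le\kappa/4+o(\kappa)$. Where $\mu>\pi^2\kappa/2$, we have
$g\le C_0\kappa$ and $\hat K^{V+h}=\eta\kappa/4+o(\kappa)$. The integral is thus
at most $C\eta J+o(J)$, with $C$ independent of $\eta$.

The function $\mu1_I-h-g$ vanishes outside $D=\{x\in I:g=C_0\kappa\}$. So the
third factor is at least the probability, for the potential $V+h+g$, that $D$
contains no level. By Eqs.~(\ref{deform}) and (\ref{remez}), minus the logarithm
of this probability is
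\[
\int_0^\infty d\alpha\int_DK_N^{V+h+g+\alpha1_D}(x,x)\,dx
\le\int_0^\infty e^{-\alpha}\,\ell\,d\alpha=\ell=o(J).
\]

We let $N\to\infty$, then pass to the limit along the sequence, and finally let
$\eta\to0$. Equation (\ref{cost}) then gives Eq.~(\ref{gen}). Setting
$\mu=\infty$ gives Eq.~(\ref{E}).
\epf

For the $\lambda$-ensembles with $a$ fixed,
$J\sim\lambda^2(1+\lambda)^2b^{2\lambda-1}/[\gamma^2(2\lambda-1)]$. Equations
(\ref{E}) and (\ref{bL}) now give Eq.~(\ref{gapL}).

\section{Summary and Discussion}

First, we have shown that among admissible potentials the semiclassical kernel
is asymptotically exact precisely when $d^2V/d(\ln x)^2$ diverges. For the
$\lambda$-ensembles this means $\lambda>1$, with no restriction on $\gamma$. The
density, the ghost peak and the stretched exponential decay of the kernel found
by Choi and Muttalib are then theorems, and the error in the kernel is smaller
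than every power of $1/\ln|x|$.

Second, these ensembles are not critical. The weight of the ghost peak vanishes
as $[\ln x]^{1-\lambda}$, and $\Sigma(L)/L\to0$. This weight changes slowly with
$x$, which may explain why the variance looked linear over the range computed in
Ref.~\onlinecite{CM}. The ensembles are not of WD type at large scales either,
since the ghost peak adds $\ln(x_2/x_1)/2\pi^2$ to the variance, whatever the
potential.

Third, the decay of the kernel does not govern large gaps. The unfolded distance
from a fixed point to the next level has the tail $\exp[-cL^{2-1/\lambda}]$,
which is faster than exponential, whereas $\exp[-L^{1/\lambda}]$ is slower. The
exponent $2-1/\lambda$ runs from the critical value $1$ at $\lambda=1$ to the WD
value $2$ as $\lambda\to\infty$.

All these results concern unitary symmetry, with $N\to\infty$ taken first. For
$\lambda\le1$ we have proved only that the semiclassical kernel is not
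asymptotically exact. The spectral edge at finite $N$ and the orthogonal and
symplectic ensembles are not treated here.

\end{document}
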